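\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{hyperref}
\DeclareMathOperator{\Comp}{Comp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\cD}{\mathcal D}
\newcommand{\cZ}{\mathcal Z}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjecture}{Conjecture}

\begin{document}
\begin{center}
{\Large\bf Negative edge correlation in complete multipartite graphs\\[3pt]
and for adjacent edges of all graphs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Any two edges of a complete multipartite graph other than a star are shown
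to be strictly negatively correlated under the forest measure, for every
common edge weight and, more generally, for all edge weights of the form
$w_uw_v$. In an arbitrary weighted graph, we prove that two adjacent edges
are negatively correlated under the forest measure, the connected-subgraph
measure, and every random-cluster measure with $q<1$. For forests, the same
holds for disjoint edges $ab,cd$ whenever $a$ and $c$ are joined to the
vertices outside $\{a,b,c,d\}$ with proportional weights.
\end{abstract}

\section{Introduction}
Throughout, $G=(V,E)$ is a finite simple graph with a weight $\beta_g>0$ on
each edge $g$. We write $uv$ for $\{u,v\}$ and put $\beta_{uv}=0$ if
$uv\notin E$. For $X\subseteq E$, let $\beta^X\coloneqq\prod_{g\in X}\beta_g$,
and let $\omega(X)$ be the number of components of $(V,X)$. If $G$ is
connected and a spanning tree $T$ is chosen with probability proportional to
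$\beta^T$, then any two edge indicators are negatively correlated, by
Kirchhoff's theory of electrical networks. The corresponding statements for
forests and for connected spanning subgraphs are open.

Let $\mathcal F(G)$ be the family of all acyclic subsets of $E$, and define
\[
 Z\coloneqq\sum_{F\in\mathcal F(G)}\beta^F,\qquad
 Z_q\coloneqq\sum_{X\subseteq E}q^{\omega(X)-1}\beta^X\quad(0\leq q<1),
\]
where $0^0=1$. The normalized terms of $Z$ form the \emph{forest measure},
also called the arboreal gas. For connected $G$, those of $Z_q$ form the
\emph{random-cluster measure}, which at $q=0$ is the
\emph{connected-subgraph measure}. The forest and connected-subgraph measures
are uniform when all weights equal $1$. Put
$\partial_e\coloneqq\partial/\partial\beta_e$ and, for $P\in\{Z,Z_q\}$,
\[
 \Delta_{ef}(P)\coloneqq
 (\partial_eP)(\partial_fP)-P\,\partial_e\partial_fP .
\]
This polynomial involves neither $\beta_e$ nor $\beta_f$, and
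\[
 \mathbb P(e\in X)\mathbb P(f\in X)-\mathbb P(e,f\in X)
 =\beta_e\beta_f\,\Delta_{ef}(P)/P^2 .
\]

\begin{conjecture}[\cite{GW}, Conjecture~1.1; see also \cite{Kahn}]
If all edge weights equal $1$, then $\Delta_{ef}(Z)\geq0$ and
$\Delta_{ef}(Z_0)\geq0$ for any two distinct edges $e,f$ of any graph.
\end{conjecture}

Cao and Fu \cite[Theorems~1.1 and~1.2]{CaoFu} proved both inequalities, in
strict form, for $K_{m,n}$ with $m,n\geq2$. Our first theorem extends their
forest theorem to any number of parts and to a family of weights that
includes every common weight.

\begin{theorem}\label{thm:multipartite}
Let $G$ be a complete multipartite graph other than a star. Let $w_u>0$ for
$u\in V$, and let $\beta_{uv}=w_uw_v$ for $uv\in E$. Then
$\Delta_{ef}(Z)>0$ for all distinct edges $e,f$.
\end{theorem}

Our second theorem settles both parts of the conjecture for adjacent edges,
with no restriction on the weights.

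\begin{theorem}\label{thm:adjacent}
Let $G$ be any connected graph with positive edge weights, and let $e,f$ be
distinct edges with a common end. Then
\[
 \Delta_{ef}(Z)\geq0\qquad\text{and}\qquad
 \Delta_{ef}(Z_q)\geq0\quad(0\leq q<1).
\]
The inequalities are strict if some cycle contains both $e$ and $f$.
\end{theorem}

If no cycle contains both edges, as in a star, then all these differences
vanish, because $Z$ and $Z_q$ factor over the blocks of $G$. For forests, the
common end can be replaced by two vertices with the same neighbours.

\begin{theorem}\label{thm:twins}
Let $e=ab$ and $f=cd$ be disjoint edges of any graph with positive edge
weights. If the vectors $(\beta_{ak})_k$ and $(\beta_{ck})_k$, indexed by
$k\in V\setminus\{a,b,c,d\}$, are linearly dependent, then
$\Delta_{ef}(Z)\geq0$.
\end{theorem}

We do not prove the conjecture for general disjoint pairs. For forests,
Proposition~\ref{prop:general} shows that it holds on average over the three
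pairings of any four vertices. For disjoint edges of $K_{m,n}$ under the
connected-subgraph measure, we do not go beyond \cite{CaoFu}.

For complete graphs, the uniform forest inequality is due to Stark
\cite{Stark} for large orders and to Gupta \cite{Gupta} for all orders.
\c{C}i\c{c}eksiz and Ravichandran \cite{CR} obtained it at sufficiently large
common weights, and they record that the case of an arbitrary common weight
was open even for complete graphs. Theorem~\ref{thm:multipartite} includes
that case. Arbitrary weights are known for series-parallel graphs and
related classes \cite{SW,Wagner}.

For connected spanning subgraphs, Tang and Zhang treated large complete
graphs \cite{TZ1} and certain regular graphs of high degree \cite{TZ2}. The
random-cluster inequality on $K_n$ with a common weight at least $1$ is
proved in \cite{CR}.

For arbitrary graphs, the closest predecessor of Theorem~\ref{thm:adjacent}
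that we know is Huang's theorem \cite{Huang} on adjacent edges under the
forest measure, which requires a common weight that is large in terms of the
graph. Br\"and\'en and Huh \cite{BH} proved
$\mathbb P(e,f\in X)\leq2\,\mathbb P(e\in X)\mathbb P(f\in X)$ for all the
measures above, and Tang and Zhang \cite{TZ3} lowered the factor to $10/9$
for uniform connected subgraphs. Leake and Li \cite[Section~5.3]{LL} extended
the determinantal description of spanning trees to a real stable polynomial
for forests and used it to sharpen a correlation bound. The stable polynomial
of Section~\ref{sec:enumeration} and the factor $4/3$ in
Proposition~\ref{prop:general} belong to the same circle of ideas, and we
claim no priority for them.

The rest of the paper has three sections. In Section~\ref{sec:adjacent}, we
identify a set of vertices to a single root and expand the resulting
partition function over set partitions. Blocks with at least two vertices
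receive nonpositive weights, and Theorem~\ref{thm:adjacent} follows by
induction. In Section~\ref{sec:forests}, we express the four quantities that
determine $\Delta_{ef}(Z)$ through translates of one stable polynomial.
Comparing these translates pointwise proves
Theorems~\ref{thm:multipartite} and~\ref{thm:twins}.
Section~\ref{sec:general} contains the two inequalities for arbitrary
disjoint pairs.

\section{Adjacent edge pairs}\label{sec:adjacent}
Let $\Pi(A)$ be the set of partitions of a finite set $A$, and abbreviate
$A\setminus\{b\}$ to $A-b$. A function $z$ on the subsets of a finite set
$U$, with $z(\varnothing)=1$, determines unique numbers $\kappa(C)$ such that
\begin{equation}\label{eq:block-weights}
 z(A)=\sum_{\pi\in\Pi(A)}\prod_{C\in\pi}\kappa(C)\qquad(A\subseteq U).
\end{equation}
We call them the \emph{block weights} of $z$. The next lemma is a form of the
induction used for independence polynomials at negative arguments by Shearer
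\cite{Shearer} and by Scott and Sokal \cite{SS}.

\begin{lemma}\label{lem:submodular}
Suppose that $z(A)>0$ for all $A\subseteq U$ and that $\kappa(C)\leq0$
whenever $|C|\geq2$. Then, for distinct $b,d\in A\subseteq U$,
\[
 z(A)\,z(A-b-d)\leq z(A-b)\,z(A-d).
\]
The inequality is strict if $A$ contains distinct elements
$b=u_0,u_1,\ldots,u_k=d$ with $\kappa(\{u_{i-1},u_i\})<0$ for
$1\leq i\leq k$.
\end{lemma}

\begin{proof}
We use induction on $|A|$. Sorting \eqref{eq:block-weights} by the block
containing $b$ gives
\begin{equation}\label{eq:ratio}
 \frac{z(A)}{z(A-b)}=\kappa(\{b\})
 +\sum_{b\in C\subseteq A,\ |C|\geq2}\kappa(C)\frac{z(A\setminus C)}{z(A-b)}.
\end{equation}
By induction, $z(B)/z(B-d)$ is nonincreasing in $B$ for $d\in B\subsetneq A$.
If $d\notin C$, comparing $B=A\setminus C$ with $B=A-b$ yields
\begin{equation}\label{eq:ratio-comparison}
 \frac{z(A\setminus C)}{z(A-b)}\geq\frac{z((A-d)\setminus C)}{z(A-b-d)}.
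\end{equation}
Hence, each term of \eqref{eq:ratio} with $d\notin C$ is at most the
corresponding term of the expansion for $A-d$. The terms with $d\in C$ are
nonpositive. Therefore, $z(A)/z(A-b)\leq z(A-d)/z(A-b-d)$.

For strictness, consider $C=\{b,u_1\}$. If $k=1$, then $d\in C$ and this term
is negative. If $k\geq2$, then \eqref{eq:ratio-comparison} is strict, by
induction applied to $u_1,d\in A-b$.
\end{proof}

Now let $G$ be connected, fix $a\in V$, and put $U\coloneqq V-a$. For
$A\subseteq U$, let $\omega_A(X)$ count the components of $(V,X)$ that lie
inside $A$. Define
\[
 z_q(A)\coloneqq\frac1N\sum_{X\subseteq E}q^{\omega_A(X)}\beta^X,\qquad
 N\coloneqq\prod_{g\in E}(1+\beta_g),\qquad
 r(A)\coloneqq\prod_{u\in A}\prod_{g\ni u}(1+\beta_g)^{-1}.
\]
Then $z_q(\varnothing)=1$, and the term $X=E$ shows that $z_q(A)>0$ for all
$q\geq0$. Write $E(A)$ for the set of edges with both ends in $A$.

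The Tutte polynomial $\mathsf T_H$ of a connected multigraph $H$ has
nonnegative coefficients \cite{Tutte}, and its subset expansion gives
\begin{equation}\label{eq:tutte}
 \sum_{Y\subseteq E(H)}(q-1)^{|\Comp(V(H),Y)|}=(q-1)\,\mathsf T_H(q,2),
\end{equation}
where $\Comp$ denotes the set of components.

\begin{proposition}\label{prop:block-weights}
For $C\subseteq U$ with $|C|\geq2$, the block weight of $z_q$ is
\[
 \kappa_q(C)=-(1-q)\,r(C)
 \sum_{\substack{D\subseteq E(C)\\(C,D)\text{ connected}}}\
 \sum_{J\subseteq D}\beta^D\beta^J\,\mathsf T_{(C,D)/J}(q,2).
\]
In particular, $\kappa_q(C)\leq0$ for $0\leq q<1$.
\end{proposition}

\begin{proof}
Write $q=1+(q-1)$ for each component inside $A$ and expand. Let
$S\subseteq A$ be the union of the components that receive $q-1$. No edge of
$X$ leaves $S$, and the edges disjoint from $S$ are unrestricted. Summing
over the latter and dividing by $N$ produces the factor
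\[
 \prod_{g\cap S\ne\varnothing}(1+\beta_g)^{-1}
 =r(S)\prod_{g\in E(S)}(1+\beta_g)
 =r(S)\sum_{X'\subseteq E(S)}\beta^{X'}.
\]
Thus,
\[
 z_q(A)=\sum_{S\subseteq A}r(S)
 \sum_{X,X'\subseteq E(S)}\beta^X\beta^{X'}(q-1)^{|\Comp(S,X)|}.
\]
Each term factors over the components of $(S,X\cup X')$. Treat every vertex
of $A\setminus S$ as a singleton block, which adds $1$ to the weight of that
singleton. We obtain an expansion of the form \eqref{eq:block-weights} in
which, for $|C|\geq2$,
\[
 \kappa_q(C)=r(C)
 \sum_{\substack{X,X'\subseteq E(C)\\(C,X\cup X')\text{ connected}}}
 \beta^X\beta^{X'}(q-1)^{|\Comp(C,X)|}.
\]
Fix $D=X\cup X'$ and $J=X\cap X'$. Then $\beta^X\beta^{X'}=\beta^D\beta^J$,
and the pair $(X,X')$ is determined by the arbitrary subset $X\setminus J$ of
$D\setminus J$. Apply \eqref{eq:tutte} to $H=(C,D)/J$.
\end{proof}

At $q=0$, the number $\mathsf T_H(0,2)$ counts strongly connected
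orientations. The blocks then correspond to the sink components in the
cluster-popping algorithm of Gorodezky and Pak \cite{GP}, analysed by Guo and
Jerrum \cite{GJ}. That algorithm suggested the expansion above.

\begin{proof}[Proof of Theorem~\ref{thm:adjacent}]
Write $e=ab$ and $f=ad$. We have $\omega_U(X)=\omega(X)-1$ and
$\omega_{U-b}(X)=\omega(X\cup\{e\})-1$, and similarly for $U-d$ and $U-b-d$.
Hence,
\[
 \begin{aligned}
 Nz_q(U)&=Z_q,&
 Nz_q(U-b)&=(1+\beta_e)\partial_eZ_q,\\
 Nz_q(U-d)&=(1+\beta_f)\partial_fZ_q,\qquad&
 Nz_q(U-b-d)&=(1+\beta_e)(1+\beta_f)\partial_e\partial_fZ_q.
 \end{aligned}
\]
Lemma~\ref{lem:submodular} and Proposition~\ref{prop:block-weights} give
$\Delta_{ef}(Z_q)\geq0$. For an edge $g$ of $G-a$,
\begin{equation}\label{eq:edge-weight}
 \kappa_q(g)=-(1-q)\,r(g)\,\beta_g(q+\beta_g)<0.
\end{equation}
A cycle through $e$ and $f$ contains a $b$--$d$ path in $G-a$, so the
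inequality is then strict.

For forests, replace $\beta$ by $q\beta$ and let $q\downarrow0$. Let $G_A$ be
the multigraph obtained by identifying all vertices of $V\setminus A$. The
cycle rank of $X$ in $G_A$ is $|X|+\omega_A(X)-|A|$. Consequently,
$q^{-|A|}z_q(A)$ tends to
\[
 z(A)\coloneqq\sum_{F\in\mathcal F(G_A)}\beta^F\geq1.
\]
By \eqref{eq:block-weights} and induction on $|C|$, the block weights of $z$
are $\kappa(C)=\lim q^{-|C|}\kappa_q(C)$. They are nonpositive for
$|C|\geq2$, and \eqref{eq:edge-weight} gives
$\kappa(g)=-\beta_g(1+\beta_g)<0$. The values of $z$ at $U$, $U-b$, $U-d$,
and $U-b-d$ are $Z$, $\partial_eZ$, $\partial_fZ$, and
$\partial_e\partial_fZ$. Lemma~\ref{lem:submodular} completes the proof.
\end{proof}

\begin{corollary}
In a $3$-connected plane graph with positive edge weights, two distinct edges
of the same face are strictly negatively correlated under the forest measure
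and under every random-cluster measure with $0\leq q<1$.
\end{corollary}

\begin{proof}
The dual graph is simple and $3$-connected, and the two dual edges are
adjacent. The map $X\mapsto(E\setminus X)^*$ preserves covariances. It
exchanges the forest and connected-subgraph measures, with weights
$1/\beta_g$. For $q>0$, it carries the random-cluster measure to the one with
the same $q$ and weights $q/\beta_g$. Apply Theorem~\ref{thm:adjacent} to the
dual.
\end{proof}

\section{The weighted forest measure}\label{sec:forests}
From now on, $e=ab$ and $f=cd$ are disjoint. We regard $Z$ as a polynomial in
the weights of all vertex pairs. Let $Z[u\lra v]$ be the total weight of the
forests in which $u$ and $v$ are connected. Since
$Z[a\lra b]=(1-\partial_e)Z$, we have
\begin{equation}\label{eq:gap}
 \Delta_{ef}(Z)=Z[a\lra b]\,Z[c\lra d]-Z\,\Theta,\qquad
 \Theta\coloneqq(1-\partial_e)(1-\partial_f)Z.
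\end{equation}
We compute the four quantities on the right from a determinant.

\subsection{Forest enumeration by a determinant}\label{sec:enumeration}
Call a real polynomial \emph{stable} if it is identically zero or has no zero
with all variables in the open upper half-plane. Stability is preserved by
real specialization, by identification of variables, and by limits of bounded
degree. We use three further facts.
\begin{itemize}
\item[(S1)] If $M_0$ is real symmetric and $M_1,\ldots,M_n$ are real positive
semidefinite, then $\det(M_0+\sum_it_iM_i)$ is stable \cite{BB}.
\item[(S2)] If $P$ and $Q$ are stable, then so is
$Q(-\partial_1,\ldots,-\partial_n)P$ \cite{LS}. In particular,
$1-\beta\partial_i\partial_j$ preserves stability for $\beta\geq0$.
\item[(S3)] If $P$ is stable and multiaffine, then
$(\partial_iP)(\partial_jP)\geq P\,\partial_i\partial_jP$ at every real
point, for all $i,j$ \cite[Theorem~5.6]{Branden}.
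\end{itemize}

Let $\delta_u$ be the standard basis vectors of $\mathbb R^V$. Put
$\chi_{uv}\coloneqq\delta_u-\delta_v$, and let
$L\coloneqq\sum_g\beta_g\chi_g\chi_g^\top$ be the Laplacian. For a forest
$F$, let $N_F$ be the matrix whose columns are the vertex indicators of the
trees of $(V,F)$. For a symmetric $V\times V$ matrix $K$, define
\[
 \cZ(K)\coloneqq\sum_{F\in\mathcal F(G)}\beta^F\det(I+N_F^\top KN_F).
\]
For $h\in\mathbb R^V$, write $h(T)$ for the sum of $h$ over the vertices of
$T$. Then
\begin{equation}\label{eq:fields}
 \cZ(\diag h)=\sum_{F\in\mathcal F(G)}\beta^F
 \prod_{T\in\Comp(V,F)}\bigl(1+h(T)\bigr).
\end{equation}
For a vertex $u$, let $\partial_u$ denote differentiation in $K_{uu}$, or
equivalently in $h_u$. Let $\nabla_{uv}$ denote differentiation in the
direction $\delta_u\delta_v^\top+\delta_v\delta_u^\top$, and set
\[
 \cD\coloneqq\prod_{uv\in E}(1-\beta_{uv}\partial_u\partial_v).
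\]

The next identity is a determinantal form of the fermionic representation of
Caracciolo, Jacobsen, Saleur, Sokal, and Sportiello \cite{CJSSS}. Its proof
uses $|V(T)|-|E(T)|=1$ in the same way as \cite[Section~3.1]{CaoFu}.

\begin{proposition}\label{prop:determinant}
We have $\cZ(K)=\cD\det(I+L+K)$. Moreover, for $g=uv$,
\begin{equation}\label{eq:edge-operator}
 (1-\partial_g)\cZ=\bigl((1-\partial_u)(1-\partial_v)+\nabla_{uv}\bigr)\cZ.
\end{equation}
\end{proposition}

\begin{proof}
Put $J=I+K$. We first verify that
\begin{equation}\label{eq:matrix-forest}
 \det(J+L)=\sum_{F\in\mathcal F(G)}\beta^F\det(N_F^\top JN_F).
\end{equation}
The left side is multiaffine in $\beta$, and the coefficient of $\beta^X$
vanishes if the vectors $\chi_g$, $g\in X$, are dependent. For a forest $F$,
root each tree, and let column $u$ of a matrix $S$ be the indicator of $u$
and its descendants. Then $\det S=1$, and $S^\top\chi_g=\pm\delta_u$ if
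$g\in F$ joins $u$ to its parent. Hence, the coefficient of $\beta^F$ is the
principal minor of $S^\top JS$ indexed by the roots. This minor is
$\det(N_F^\top JN_F)$.

The operator $\partial_u$ deletes from $N_F^\top JN_F$ the row and column of
the tree containing $u$, and two derivatives in one tree give zero. Thus,
applying $\cD$ to \eqref{eq:matrix-forest} leaves a sum over forests $F_0$
and edge sets $Y$ whose $2|Y|$ ends lie in distinct trees of $F_0$. Such a
pair is the same as a forest $F=F_0\cup Y$ with at most one marked edge in
each tree. It contributes $(-1)^{|Y|}\beta^F$ times the principal minor of
$N_F^\top JN_F$ on the unmarked trees. The sum over all markings of $F$ is
\[
 \beta^F\det\bigl(N_F^\top JN_F-\diag(|E(T)|)_T\bigr)
 =\beta^F\det(I+N_F^\top KN_F),
\]
because $N_F^\top N_F=\diag(|V(T)|)_T$.

For \eqref{eq:edge-operator}, differentiate $\cD\det(I+L+K)$ in $\beta_g$.
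The determinant contributes $(\partial_u+\partial_v-\nabla_{uv})\cZ$. Since
$\partial_u^2$ annihilates the determinant, $\cD$ contributes
$-\partial_u\partial_v\cZ$.
\end{proof}

\subsection{Integral formulas for connection weights}
Theorems~\ref{thm:multipartite} and~\ref{thm:twins} will follow from one
statement.

\begin{proposition}\label{prop:join}
Let $V_0,V_1,V_2$ partition $V$, with $a\in V_1$, $c\in V_2$, and
$b,d\in V_0$. Suppose that neither $V_1$ nor $V_2$ spans an edge, and that
\[
 \beta_{ij}=\lambda x_ix_j\quad(i\in V_1,\ j\in V_2),\qquad
 \beta_{ik}=x_iy_k\quad(i\in V_1\cup V_2,\ k\in V_0),
\]
where $\lambda\geq0$, all $x_i>0$, all $y_k\geq0$, and $y_b,y_d>0$. Then
$\Delta_{ef}(Z)>0$, whatever the nonnegative weights inside $V_0$.
\end{proposition}

Assume these hypotheses until the proposition is proved. Let
$v\in\mathbb R^V$ equal $\lambda x$ on $V_1\cup V_2$ and $y$ on $V_0$. Put
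\[
 \begin{gathered}
 \sigma\coloneqq\sum_{u\in V}v_u,\qquad
 \gamma(s)\coloneqq\exp(-\sigma s-\lambda s^2/2),\\
 C_1\coloneqq1+\lambda\sum_{i\in V_1-a}x_i^2\partial_i,\qquad
 C_2\coloneqq1+\lambda\sum_{j\in V_2-c}x_j^2\partial_j.
 \end{gathered}
\]
The polynomial to be translated records the forests that connect $a$ to $c$:
\begin{equation}\label{eq:omega}
 \Omega(h)\coloneqq\tfrac12(\nabla_{ac}\cZ)(\diag h)
 =\sum_{F:\,a\lra c}\beta^F
 \prod_{T\in\Comp(V,F),\ a\notin T}\bigl(1+h(T)\bigr).
\end{equation}

\begin{lemma}\label{lem:integrals}
The multiaffine polynomial $\Omega$ is stable, and
\begin{align*}
 \Theta&=\Omega(-\delta_b-\delta_d),\\
 Z[c\lra d]&=\Omega(-\delta_d)
  +\frac1{x_a}\int_0^\infty\gamma(s)\,(C_1\Omega)(sv-\delta_d)\,ds,\\
 Z[a\lra b]&=\Omega(-\delta_b)
  +\frac1{x_c}\int_0^\infty\gamma(t)\,(C_2\Omega)(tv-\delta_b)\,dt,\\
 Z&=\Omega(0)+\frac1{x_a}\int_0^\infty\gamma(s)\,(C_1\Omega)(sv)\,ds
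  +\frac1{x_c}\int_0^\infty\gamma(t)\,(C_2\Omega)(tv)\,dt\\
 &\qquad+\frac1{x_ax_c}\int_0^\infty\!\!\int_0^\infty
   \gamma(s+t)\,(C_1C_2\Omega)(sv+tv)\,ds\,dt.
\end{align*}
\end{lemma}

These formulas were suggested by the rotational symmetry of the spin model
studied in \cite{CJSSS,BCHS}. The proof does not use that model.

\begin{proof}
For $\lambda>0$, replacing $(x,y,\lambda)$ by
$(\sqrt\lambda\,x,y/\sqrt\lambda,1)$ preserves the edge weights and the
operators $C_1,C_2$. After rescaling $s$ and $t$, it also preserves the four
formulas. The case $\lambda=0$ follows on letting $\lambda\downarrow0$, by
dominated convergence, since $\gamma(s)\leq\exp(-y_bs)$. We may therefore
take $\lambda=1$, so that $\beta_{uu'}=v_uv_{u'}$ whenever $u,u'$ lie in
different classes.

\smallskip\noindent\emph{Stability.}
The matrix $M\coloneqq I+L+vv^\top+\diag h$ is block diagonal with respect to
$V_0,V_1,V_2$. Let $A_0,A_1,A_2$ be the determinants of its blocks, viewed as
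polynomials in $h$. The block on $V_1$ is $\diag(\ell_i)+(v_iv_j)_{i,j}$,
where
\[
 \ell_i\coloneqq1+\eta v_i+h_i,\qquad
 \eta\coloneqq\sum_{k\notin V_1}v_k.
\]
With $B_1\coloneqq\prod_{i\in V_1-a}\ell_i$, we obtain
\begin{equation}\label{eq:block}
 A_1=\Bigl(1+\sum_{i\in V_1}\frac{v_i^2}{\ell_i}\Bigr)\prod_{i\in V_1}\ell_i
 =\ell_aC_1B_1+v_a^2B_1,\qquad (M^{-1}v)_a=\frac{v_aB_1}{A_1}.
\end{equation}
Define $B_2$ symmetrically. Since $(M^{-1})_{ac}=0$, the rank-one update
formula gives
\[
 \adj(M-vv^\top)_{ac}=\det(M)\,(M^{-1}v)_a(M^{-1}v)_c=v_av_cA_0B_1B_2.
\]
By \eqref{eq:omega} and Proposition~\ref{prop:determinant},
\begin{equation}\label{eq:omega-product}
 \Omega=v_av_c\,\cD(A_0B_1B_2).
\end{equation}
This is stable by (S1) and (S2).

\smallskip\noindent\emph{An integral for $Z$.}
Fix a forest $F$ and put $p(s)=\prod_T(1+sv(T))$, the product being over its
trees. For $K_s\coloneqq vv^\top+s\diag v$,
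\[
 s\det(I+N_F^\top K_sN_F)
 =p(s)\Bigl(s+\sum_T\frac{sv(T)^2}{1+sv(T)}\Bigr)
 =(s+\sigma)p(s)-p'(s).
\]
After multiplication by $\gamma$, this becomes $-(\gamma p)'$, whose integral
over $[0,\infty)$ is $1$. Hence,
\[
 Z=\int_0^\infty s\gamma(s)\cZ(K_s)\,ds.
\]
For fixed $v$, this identity holds for all edge weights. We may thus apply
$1-\partial_e$, $1-\partial_f$, or both, use \eqref{eq:edge-operator}, and
then return to the given weights.

Every resulting term that contains $\nabla_{ab}$ vanishes. Indeed, negating
the rows and columns in $V_1$ preserves determinants, the matrix $M$, and the
$(c,d)$ entry, but negates the $(a,b)$ entry. So $\nabla_{ab}\det$ and
$\nabla_{ab}\nabla_{cd}\det$ vanish at $M$, identically in $h$. The same
argument with $V_2$ removes the terms containing $\nabla_{cd}$. For a
multiaffine polynomial $\Psi(h)$, write
$[\Psi](s)\coloneqq\gamma(s)(\cD\Psi)(sv)$. We have shown that, for
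$m,n\in\{0,1\}$,
\begin{equation}\label{eq:averaged}
 (1-\partial_e)^m(1-\partial_f)^nZ=\int_0^\infty s\,
 \bigl[(1-\partial_a)^m(1-\partial_b)^m(1-\partial_c)^n(1-\partial_d)^n
 A_0A_1A_2\bigr](s)\,ds.
\end{equation}

\smallskip\noindent\emph{Eliminating $a$ and $c$.}
We claim that, for multiaffine $\Phi$ in the variables outside $V_1$,
\begin{equation}\label{eq:elimination}
 [(1-\partial_a)A_1\Phi]=-v_a[B_1\Phi]',\qquad
 [A_1\Phi]=[C_1B_1\Phi]-v_a[B_1\Phi]'.
\end{equation}
The second identity follows from the first, as $\partial_aA_1=C_1B_1$. Put
$\partial_*\coloneqq\sum_{k\notin V_1}v_k\partial_k$. If $i\in V_1$ and
$\Psi$ does not involve $h_i$, then the definition of $\cD$ gives
$\cD(\ell_i\Psi)=(\ell_i-v_i\partial_*)\cD\Psi$. Thus, at $h=sv$,
\begin{equation}\label{eq:commutation}
 \cD\bigl((\ell_i-1)\Psi\bigr)=v_iR\,\cD\Psi,\qquad
 R\coloneqq\eta+s-\partial_*.
\end{equation}
For $i\in V_1-a$, take $\Psi=(\partial_iB_1)\Phi$ and use
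$\ell_i\partial_iB_1=B_1$. At $h=sv$, this gives
\[
 (1-\partial_i)\cD(B_1\Phi)=v_iR\,\partial_i\cD(B_1\Phi).
\]
By \eqref{eq:block}, $(1-\partial_a)A_1=(\ell_a-1)C_1B_1+v_a^2B_1$. Apply
\eqref{eq:commutation} with $i=a$ and $\Psi=C_1B_1\Phi$. At $h=sv$, we get
\begin{align*}
 \cD\bigl((1-\partial_a)A_1\Phi\bigr)
 &=v_a\Bigl(R+v_a+\sum_{i\in V_1-a}v_i^2R\,\partial_i\Bigr)\cD(B_1\Phi)\\
 &=v_a\Bigl(R+v_a+\sum_{i\in V_1-a}v_i(1-\partial_i)\Bigr)\cD(B_1\Phi)\\
 &=v_a\Bigl(\sigma+s-\sum_{u\in V}v_u\partial_u\Bigr)\cD(B_1\Phi),
\end{align*}
where the last line uses $\partial_a(B_1\Phi)=0$. Multiplying by $\gamma(s)$
proves \eqref{eq:elimination}. The symmetric identities hold for $V_2$.

Now put $\Psi=A_0B_1B_2$. Applying \eqref{eq:elimination} to both classes
turns the brackets in \eqref{eq:averaged} into
\[
 \begin{array}{ll}
 v_av_c[(1-\partial_b)(1-\partial_d)\Psi]''&\text{for }\Theta,\\[3pt]
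 v_av_c[(1-\partial_d)\Psi]''-v_c[C_1(1-\partial_d)\Psi]'
   &\text{for }Z[c\lra d],\\[3pt]
 v_av_c[(1-\partial_b)\Psi]''-v_a[C_2(1-\partial_b)\Psi]'
   &\text{for }Z[a\lra b],\\[3pt]
 v_av_c[\Psi]''-v_c[C_1\Psi]'-v_a[C_2\Psi]'+[C_1C_2\Psi]\qquad&\text{for }Z.
 \end{array}
\]
If $\varphi$ is $\gamma$ times a polynomial, then
\[
 \int_0^\infty s\varphi''\,ds=\varphi(0),\quad
 -\int_0^\infty s\varphi'\,ds=\int_0^\infty\varphi\,ds,\quad
 \int_0^\infty s\varphi\,ds=\int_0^\infty\!\!\int_0^\infty\varphi(s+t)\,ds\,dt.
\]
On multiaffine polynomials, $1-\partial_u$ translates the argument by
$-\delta_u$. The four formulas now follow from \eqref{eq:omega-product}.
\end{proof}

For example, in $K_4$ with unit weights,
$\Omega=24+5h_b+5h_d+h_bh_d$ and $\gamma(s)=\exp(-4s-s^2/2)$. The lemma gives
$\Theta=15$, $Z[a\lra b]=Z[c\lra d]=24$, and $Z=38$, so $\Delta_{ef}(Z)=6$.

\subsection{Proofs of Theorems~\ref{thm:multipartite} and~\ref{thm:twins}}

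\begin{proof}[Proof of Proposition~\ref{prop:join}]
Since $Z[a\lra b]Z[c\lra d]\geq\beta_e\beta_f>0$, the assertion follows from
\eqref{eq:gap} if $\Theta\leq0$. Assume that $\Theta>0$, and put
\[
 \Phi(p)\coloneqq\Omega(p-\delta_b-\delta_d)\qquad(p\in[0,\infty)^V).
\]
Then $\Phi$ is stable and multiaffine, and $\Phi(0)=\Theta$. By
\eqref{eq:omega},
\[
 \partial_d\Phi(p)=\sum_{F:\,a\lra c,\ a\not\lra d}\beta^F
 \prod_{T:\ a,d\notin T}\bigl(1+p(T)-\delta_b(T)\bigr)
 \geq\beta_{ab}\beta_{bc}>0,
\]
because all terms are nonnegative and $F=\{ab,bc\}$ occurs. By (S3), the
quotient $\Phi/\partial_d\Phi$ is nondecreasing in every coordinate. It is
positive at $0$, and its derivative in $p_d$ is $1$. Therefore,
\begin{equation}\label{eq:growth}
 \Phi(p)>\beta_{ab}\beta_{bc}\,p_d\geq0\qquad(p\in[0,\infty)^V).
\end{equation}
Using (S3) again, all second partial derivatives of $\log\Phi$ are
nonpositive on this orthant. It follows that
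\[
 \Lambda(p,p')\coloneqq\frac{\Phi(0)\Phi(p+p')}{\Phi(p)\Phi(p')}
\]
is nonincreasing in every coordinate of $p$ and $p'$. In particular,
$\Lambda\leq1$.

On multiaffine polynomials, $C_1$ is an average of translations by
nonnegative vectors $\xi$. Namely, if $n=|V_1|-1\geq1$, take
$\xi=n\lambda x_i^2\delta_i$ with $i$ uniform in $V_1-a$; otherwise, take
$\xi=0$. Let $\mu_1$ be the measure on $[0,\infty)^V$ given by
\[
 \int\psi\,d\mu_1=\psi(0)
 +\frac1{x_a}\int_0^\infty\gamma(s)\,\mathbb E\,\psi(sv+\xi)\,ds,
\]
and define $\mu_2$ symmetrically. Lemma~\ref{lem:integrals} and the
inequality $\gamma(s+t)\leq\gamma(s)\gamma(t)$ give
\[
 \begin{gathered}
 Z[c\lra d]=\int\Phi(p+\delta_b)\,d\mu_1(p),\qquad
 Z[a\lra b]=\int\Phi(p'+\delta_d)\,d\mu_2(p'),\\
 Z\leq\iint\Phi(p+p'+\delta_b+\delta_d)\,d\mu_1(p)\,d\mu_2(p').
 \end{gathered}
\]
Substituting into \eqref{eq:gap}, we obtain
\[
 \Delta_{ef}(Z)\geq\iint\Phi(p+\delta_b)\Phi(p'+\delta_d)
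 \bigl(1-\Lambda(p+\delta_b,p'+\delta_d)\bigr)\,d\mu_1(p)\,d\mu_2(p').
\]
The integrand is nonnegative. By \eqref{eq:growth} and $v_d>0$, the
polynomial $s\mapsto\Phi(sv)$ is nonconstant, so $\Lambda(sv,sv)\to0$ as
$s\to\infty$. Choose $s_0$ with $\Lambda(s_0v,s_0v)<1$. The integrand is then
positive whenever $p,p'\geq s_0v$ coordinatewise, and this set has positive
measure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multipartite}]
A complete multipartite graph that has at least two edges and is not a star
is $2$-connected. Thus, Theorem~\ref{thm:adjacent} covers adjacent pairs. Let
$e=ab$ and $f=cd$ be disjoint.

If the four ends lie in four different parts, let $V_1$ and $V_2$ be the
parts containing $a$ and $c$. Proposition~\ref{prop:join} applies with
$\lambda=1$, $x_i=w_i$, and $y_k=w_k$.

Otherwise, name the ends so that $a$ and $c$ lie in the same part $S$. Then
$b,d\notin S$. Apply Proposition~\ref{prop:join} with $V_1=\{a\}$,
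$V_2=\{c\}$, $\lambda=0$, $x_a=w_a$, and $x_c=w_c$, taking $y_k=w_k$ for
$k\notin S$ and $y_k=0$ for $k\in S\setminus\{a,c\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twins}]
Write $\beta_{ak}=x_ay_k$ and $\beta_{ck}=x_cy_k$ for $k\notin\{a,b,c,d\}$,
with $x_a,x_c,y_k\geq0$. By continuity, we may assume that $x_a$, $x_c$,
$\beta_{ad}$, and $\beta_{bc}$ are positive. Set
\[
 y_b=\frac{\beta_{bc}}{x_c},\qquad y_d=\frac{\beta_{ad}}{x_a},\qquad
 \lambda=\frac{\beta_{ac}}{x_ax_c}.
\]
Since $\Delta_{ef}(Z)$ does not depend on $\beta_e$ or $\beta_f$, we may
change these two weights to $x_ay_b$ and $x_cy_d$.
Proposition~\ref{prop:join} now applies with $V_1=\{a\}$ and $V_2=\{c\}$.
\end{proof}

\section{Disjoint edge pairs in arbitrary graphs}\label{sec:general}
Without any hypothesis on the graph, Proposition~\ref{prop:determinant} still
yields two weaker inequalities. The second says that the joint inclusion
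probability is at most $4/3$ times the product of the marginals.

\begin{proposition}\label{prop:general}
For any nonnegative edge weights and any distinct vertices $a,b,c,d$,
\[
 \Delta_{ab,cd}(Z)+\Delta_{ac,bd}(Z)+\Delta_{ad,bc}(Z)\geq0.
\]
Moreover,
$Z\,\partial_e\partial_fZ\leq\frac43(\partial_eZ)(\partial_fZ)$ for $e=ab$
and $f=cd$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:determinant}, (S1), and (S2), the polynomial
\begin{equation}\label{eq:stable-family}
 \cZ(\diag h+s\chi_e\chi_e^\top+t\chi_f\chi_f^\top)
\end{equation}
is stable in $(h,s,t)$. Put $W=\{a,b,c,d\}$. For $S\subseteq W$, let $m_S$ be
the value of \eqref{eq:fields} at $h=-\sum_{u\in S}\delta_u$. Define
\[
 P(\zeta)\coloneqq\sum_{S\subseteq W}m_S\zeta^{W\setminus S},\qquad
 Q(\zeta)\coloneqq\sum_{S\subseteq W}m_S\zeta^S.
\]
The polynomial $P$ equals $\prod_{u\in W}(1+\zeta_u)$ times
\eqref{eq:fields}, evaluated at $h_u=-1/(1+\zeta_u)$ on $W$ and $h_u=0$
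elsewhere. Hence, $P$ is stable. Being real, it also has no zero with all
variables in the lower half-plane, so $Q(\zeta)=\zeta^WP(1/\zeta)$ is stable.

By (S2), $Q(-\partial)P$ is stable. Its coefficient of
$\zeta^{W\setminus S}$ is
$\sum_{S'\subseteq S}(-1)^{|S'|}m_{S'}m_{S\setminus S'}$, which vanishes when
$|S|$ is odd. Identifying the four variables therefore gives an even quartic
with only real zeros and leading coefficient $Z^2$. Its constant term is
nonnegative. Since $m_{\{u\}}=0$, this means that
\begin{equation}\label{eq:quartic}
 Zm_W+m_{ab}m_{cd}+m_{ac}m_{bd}+m_{ad}m_{bc}\geq0.
\end{equation}
Let $Z[\pi]$ be the weight of the forests that induce the partition $\pi$ on
$W$. Then $m_{uv}=-Z[u\lra v]$, and
\[
 \begin{aligned}
 m_W&=Z[ab|cd]+Z[ac|bd]+Z[ad|bc]-3Z[abcd],\\
 \Theta&=Z[abcd]+Z[ab|cd]-Z[ac|bd]-Z[ad|bc].
 \end{aligned}
\]
The second identity holds because $\partial_e\partial_fZ$ is the weight of
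the forests with $a\not\lra b$ and $c\not\lra d$ that induce neither $ac|bd$
nor $ad|bc$. The values of $\Theta$ for the three pairings thus sum to
$-m_W$. By \eqref{eq:gap}, the first assertion is \eqref{eq:quartic}.

For the second assertion, set $h=0$ in \eqref{eq:stable-family}. The result
is
\[
 Z+2s\,\partial_eZ+2t\,\partial_fZ+st\sum_F\beta^F\Gamma_F,
\]
where $\Gamma_F$ is the Gram determinant of $N_F^\top\chi_e$ and
$N_F^\top\chi_f$. It equals $3$ or $4$ for the forests counted by
$\partial_e\partial_fZ$, and $0$ for all others. Now (S3) gives
$4(\partial_eZ)(\partial_fZ)\geq3Z\,\partial_e\partial_fZ$.
\end{proof}

\end{document}
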